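# Basic Kirwan surjectivity from a single Morse–Bott function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Casselmann's Kirwan surjectivity theorem for torus actions on compact K-contact manifolds. For almost every $a$, the squared distance from the contact moment map to $a$ is an ordinary Morse–Bott function, and one pass through its critical levels proves the theorem. The proof needs no induction on the rank of the torus, no degenerate Morse theory, and no foliated version of any topological theorem. The same function extends the result to all compact connected Lie groups.

## 1. Introduction

Let $(M,\alpha)$ be a compact K-contact manifold with Reeb field $\xi$ and Reeb foliation $\mathcal F$. The only part of the K-contact condition that we use is that $\xi$ preserves a Riemannian metric. Let a compact connected Lie group $G$ act on $M$ preserving $\alpha$. The contact moment map $\Psi\colon M\to\mathfrak g^*$ is defined by $\langle\Psi,Y\rangle=\alpha(Y_M)$. Put $Z=\Psi^{-1}(0)$.

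Let $N\subset M$ be a submanifold invariant under $G$ and the Reeb flow. The basic forms $\Omega(N,\mathcal F)$ are the forms killed by $\iota_\xi$ and $\mathcal L_\xi$. The equivariant basic cohomology $H_G(N,\mathcal F)$ is the cohomology of $(S(\mathfrak g^*)\otimes\Omega(N,\mathcal F))^G$ with the Cartan differential.

**Theorem 1** (Casselmann [Ca]). *If $G$ is a torus and $0$ is a regular value of $\Psi$, then the restriction $H_G(M,\mathcal F)\to H_G(Z,\mathcal F)$ is surjective.*

### Previous proofs

Kirwan [Ki] proved the symplectic prototype using the norm square of the moment map. That function need not be Morse–Bott, so she extended Morse theory to minimally degenerate functions. Casselmann names two obstacles to this route in the contact case: minimal degeneracy of $|\Psi|^2$ was not known, and the Borel construction is not available for basic cohomology.

I know of two proofs of Theorem 1. Both proceed one dimension of $G$ at a time, following [Go], [GGK, Appendix G] and [BL].

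* Casselmann [Ca] constructs a basis of $\mathfrak g$ with five genericity properties, and from it a chain of level sets $M=Y_0\supset\dots\supset Y_r=Z$. A curvature computation gives a Morse–Bott function on each $Y_s$ with $s<r$. She develops relative and compactly supported basic cohomology, with basic Thom and Euler classes. She then runs two Morse arguments at each stage and joins them by Mayer–Vietoris.
* Lin and Wang [LW] treat the more general case of abelian actions on transversely symplectic Riemannian foliations. They prove a foliated Morse–Bott lemma and a foliated handle theorem using Molino theory. They then apply the basic Thom isomorphism and the induction of [BL].

### What is new

We use the single function $f=\frac12|\Psi-a|^2$ on $M$, for a small generic $a$. Its Morse–Bott property follows from Sard's theorem and the one-line identity (2) below. The foliation is removed at the start by two short algebraic lemmas, so the only topology needed is the standard theory of compact torus actions. This eliminates the adapted basis, the intermediate level sets, the induction on rank, the curvature computation, the Mayer–Vietoris step and all the foliated machinery.

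The proof of Theorem 1 occupies Sections 2–5 and quotes no result on moment maps or basic cohomology. Section 6, which is not needed for it, proves an extension that the theorems of [Ca] and [LW] do not cover.

**Theorem 2.** *Theorem 1 holds for every compact connected Lie group $G$.*

Three ideas are borrowed. Paradan [P1, P2] used generic shifts of a symplectic moment map to make the critical set of its norm square smooth, in order to obtain localization formulas. The Euler class argument in Section 5 is that of Atiyah and Bott [AB, §13], and it is common to the proofs above. Lemma 3 is a case of Cartan's theorem on locally free actions [GS, Chapter 5], also used in [Ca]. Each is proved below in the form required.

## 2. Notation and standard facts

Until Section 6, $G$ is a torus. The closure of the Reeb flow in the compact isometry group of $M$ is a torus $R$ preserving $\alpha$. Since $G$ preserves $\alpha$, it preserves $\xi$ and so commutes with $R$. Put
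$$K=G\times R,\qquad \mathfrak h=\mathfrak g\oplus\mathbb R\xi\subset\mathfrak k .$$
The torus $K$ preserves $\alpha$ and $\Psi$. Fix a $K$-invariant metric on $M$, and identify $\mathfrak g^*$ with $\mathfrak g$ by an inner product.

For a $K$-manifold $N$ and a linear subspace $\mathfrak l\subset\mathfrak k$, set
$$A_{\mathfrak l}(N)=S(\mathfrak l^*)\otimes\Omega(N)^K,\qquad (d_{\mathfrak l}\eta)(X)=(d-\iota_{X_N})\,\eta(X)\quad(X\in\mathfrak l).$$
For a compact invariant submanifold $N'\subset N$, let $A_{\mathfrak l}(N,N')$ be the kernel of the restriction $A_{\mathfrak l}(N)\to A_{\mathfrak l}(N')$. Manifolds with boundary are allowed. The restriction is onto (extend and average), so the cohomology $H_{\mathfrak l}$ has a long exact sequence for each pair. For $\mathfrak l=\mathfrak k$, this is ordinary real $K$-equivariant cohomology.

We quote three standard facts about torus actions.

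**(A) Linearization** [GGK, Appendix B]. Compact invariant submanifolds have invariant tubular neighborhoods. For $X\in\mathfrak k$, the zero set of $X_M$ is the fixed set of the subtorus $\overline{\exp\mathbb RX}$. It has finitely many components, each a compact submanifold $F$. At $x\in F$, the linearization $L\in\operatorname{End}(T_xM)$ of $X_M$ is skew-symmetric, and
$$T_xF=\ker L,\qquad T_xM=\ker L\oplus\operatorname{im}L.$$

**(B) Morse–Bott theory** [Wa, §4]. Let $f$ be an invariant Morse–Bott function on $M$, and write $M_t=\{f\le t\}$. Let $s<t$ be regular values with at most one critical value between them. Let $C$ be the critical set in $f^{-1}[s,t]$. Let $E\to C$ be the *negative bundle*, the sum of the negative eigenspaces of the Hessian, with disc and sphere bundles $DE$ and $SE$. Then the inclusion of $C$ extends to a smooth equivariant map $j\colon(DE,SE)\to(M_t,M_s)$ that induces an isomorphism on $H_{\mathfrak k}$.

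**(C) Thom isomorphism** [GS, Chapter 10]. Let $\pi\colon E\to C$ be an oriented equivariant Euclidean vector bundle of rank $2m$ over a closed manifold. There is a closed form $\tau\in A^{2m}_{\mathfrak k}(DE,SE)$ such that $\eta\mapsto\tau\wedge\pi^*\eta$ is a quasi-isomorphism $A_{\mathfrak k}(C)\to A_{\mathfrak k}(DE,SE)$. The form $e=\tau|_C$ represents the equivariant Euler class. In particular, if $X_C(x)=0$, the $0$-form part of $e(X)$ at $x$ is $\pm(2\pi)^{-m}$ times the Pfaffian of the action of $X$ on $E_x$.

## 3. Removing the foliation

**Lemma 3.** *For $K$-invariant submanifolds $N\subset M$ there is an isomorphism $H_G(N,\mathcal F)\cong H_{\mathfrak h}(N)$ that commutes with restrictions.*

*Proof.* Let $B=S(\mathfrak g^*)\otimes\Omega(N,\mathcal F)^G$. A form invariant under the Reeb flow is $R$-invariant by continuity, so $B$ is a subcomplex of $A_{\mathfrak h}(N)$. Every $K$-invariant form is uniquely $\eta_0+\alpha\wedge\eta_1$ with $\eta_0,\eta_1$ basic and invariant. Hence
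$$A_{\mathfrak h}(N)=B[z]\oplus\alpha B[z],$$
where $z\in\mathfrak h^*$ is the coordinate along $\xi$.

Put $\sigma=d_{\mathfrak h}\alpha=(d\alpha-\Psi)-z$. Since $d\alpha-\Psi\in B$, we may use $\sigma$ in place of $z$ as the polynomial variable. This gives a direct sum of complexes
$$A_{\mathfrak h}(N)=B\oplus\bigoplus_{i\ge0}\big(\alpha\sigma^iB\oplus\sigma^{i+1}B\big).$$
We have $d_{\mathfrak h}(\alpha\sigma^ib)=\sigma^{i+1}b-\alpha\sigma^i d_{\mathfrak h}b$. So each summand in parentheses is a shifted cone of the identity of $B$, and is acyclic. The inclusion of $B$ is therefore a quasi-isomorphism. ∎

**Lemma 4.** *Facts (B) and (C) remain true with $\mathfrak h$ in place of $\mathfrak k$, where $\tau$ and $e$ are restricted to $\mathfrak h$.*

*Proof.* For $0\ne\lambda\in\mathfrak l^*$ and any pair, there is a short exact sequence of complexes
$$0\to A_{\mathfrak l}^{*-2}\xrightarrow{\ \lambda\ }A^*_{\mathfrak l}\to A^*_{\ker\lambda}\to0 .$$
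Both $j^*$ and $\eta\mapsto\tau\wedge\pi^*\eta$ give maps of such sequences. By the five lemma, if one of them is a quasi-isomorphism for $\mathfrak l$, then it is one for $\ker\lambda$. Descend from $\mathfrak k$ to $\mathfrak h$ through hyperplanes. ∎

## 4. The Morse–Bott function

**Proposition 5.** *For almost every $a\in\mathfrak g$, the $K$-invariant function $f=\frac12|\Psi-a|^2$ is Morse–Bott. Moreover, for each component $C$ of its critical set there is an $X\in\mathfrak h$ that vanishes on $C$ and acts invertibly on every fiber of the negative bundle over $C$.*

*Proof.* We use two facts. By Cartan's formula, $d(\alpha(X_M))=-\iota_{X_M}d\alpha$ for $X\in\mathfrak h$. By the contact condition,
$$\alpha(v)=0\ \text{ and }\ \iota_vd\alpha=0\quad\Longrightarrow\quad v=0.\tag{1}$$

*Choice of $a$.* Let $F$ range over the components of the zero sets of the fields $X_M$ with $X\in\mathfrak h$. By (A) there are countably many such $F$, because $K$ has countably many subtori. Let $P_F\subset\mathfrak g$ be the affine hull of $\Psi(F)$, and let $\operatorname{pr}_F\colon\mathfrak g\to P_F$ be the orthogonal projection. By Sard's theorem, almost every $a$ satisfies
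$$\operatorname{pr}_F(a)\text{ is a regular value of }\Psi|_F\colon F\to P_F\ \text{ for every }F.\tag{$*$}$$
Fix such an $a$.

*Critical points.* Let $x$ be a critical point of $f$. Put
$$p=\Psi(x),\qquad\beta=p-a,\qquad X=\beta-\langle p,\beta\rangle\,\xi\in\mathfrak h.$$
Then $\alpha(X_M)=\langle\Psi-p,\beta\rangle$. Expanding the square therefore gives, on all of $M$,
$$f=f(x)+\alpha(X_M)+\tfrac12|\Psi-p|^2.\tag{2}$$
At points of $\Psi^{-1}(p)$ we have $\alpha(X_M)=0$ and $df=-\iota_{X_M}d\alpha$. By (1), such a point is critical if and only if $X_M$ vanishes there. In particular, $x$ lies in a component $F$ of the zero set of $X_M$.

On $F$ we have $\langle\Psi-p,\beta\rangle=\alpha(X_M)=0$. So $p-a$ is orthogonal to $P_F$, which means that $p=\operatorname{pr}_F(a)$. By $(*)$, the set
$$\Sigma=F\cap\Psi^{-1}(p)$$
is a compact submanifold, and we have just seen that it consists of critical points. Its tangent space is $T_x\Sigma=\ker L\cap\ker d\Psi_x$, where $L$ is the linearization of $X_M$ at $x$.

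*The Hessian.* By (2), the Hessian of $f$ at $x$ is
$$Q(v,w)=-d\alpha(Lv,w)+\langle d\Psi_xv,\,d\Psi_xw\rangle.\tag{3}$$
The flow of $X_M$ fixes $x$ and preserves $\alpha$ and $\Psi$. Hence $\alpha_x$ and $d\Psi_x$ vanish on $\operatorname{im}L$. It follows from (3) that the splitting $T_xM=\ker L\oplus\operatorname{im}L$ is $Q$-orthogonal.

* For $v\in\ker L$ we have $Q(v,v)=|d\Psi_xv|^2\ge0$, with equality exactly when $v\in T_x\Sigma$.
* For $0\ne v\in\operatorname{im}L$ we have $Lv\ne0$ and $\alpha(Lv)=0$. So $Q(v,\cdot)=-\iota_{Lv}d\alpha$ is nonzero by (1).

Thus the null space of $Q$ is $T_x\Sigma$.

*Conclusion.* Since $Q$ is nondegenerate transversally to $\Sigma$, the implicit function theorem shows that all critical points near $x$ lie in $\Sigma$. Hence $f$ is Morse–Bott.

Every point of $\Sigma$ yields the same $p$, $X$ and $F$. So $\Sigma$ is open and closed in the critical set, and it contains the component $C$ through $x$. Thus $X_M$ vanishes on $C$. At each point of $C$, the map $L$ preserves the fiber of the negative bundle, because that bundle is invariant. It is injective on the fiber because $Q\ge0$ on $\ker L$. ∎

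## 5. Proof of Theorem 1

**Step 1.** *If $f$ is as in Proposition 5, then $H_{\mathfrak h}(M)\to H_{\mathfrak h}(M_s)$ is onto for every regular value $s$.*

There are finitely many critical values, so it suffices to treat $H_{\mathfrak h}(M_t)\to H_{\mathfrak h}(M_s)$ with $s<t$ as in (B). By the long exact sequence, this map is onto if $H_{\mathfrak h}(M_t,M_s)\to H_{\mathfrak h}(M_t)$ is injective. We show that even the composite
$$H_{\mathfrak h}(M_t,M_s)\to H_{\mathfrak h}(M_t)\to H_{\mathfrak h}(C)$$
is injective. By (B) and Lemma 4, the composite is identified with the restriction $H_{\mathfrak h}(DE,SE)\to H_{\mathfrak h}(C)$. This splits over the components of $C$, so we may assume that $C$ is connected.

Take $X$ from Proposition 5. It acts on the fibers of $E$ by invertible skew-symmetric maps, which define a symplectic form on each fiber. So $E$ is oriented and has even rank $2m$. By (C) and Lemma 4, our map is identified with multiplication by $[e]$ on $H_{\mathfrak h}(C)$.

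If $m=0$, then $e=1$. Otherwise $X\ne0$. Write $\mathfrak h=\mathbb RX\oplus\mathfrak h'$, and let $u$ be the coordinate along $X$. Since $X$ vanishes on $C$, the differential of $A_{\mathfrak h}(C)=A_{\mathfrak h'}(C)[u]$ does not involve $u$. Thus $H_{\mathfrak h}(C)=H_{\mathfrak h'}(C)[u]$, and
$$[e]=c\,u^m+(\text{lower powers of }u),\qquad c\in H^0_{\mathfrak h'}(C)=\mathbb R.$$
The number $c$ is the $0$-form part of $e(X)$, which is nonzero by (C). A polynomial with invertible leading coefficient is not a zero divisor. This proves Step 1.

**Step 2.** Since $0$ is a regular value, $Z$ is a compact $K$-invariant submanifold. Let $U$ be an invariant tubular neighborhood of $Z$. By compactness, $\{|\Psi|\le3\delta\}\subset U$ for some $\delta>0$. Choose $a$ as in Proposition 5 with $|a|<\delta$. Choose $\rho\in(\delta,2\delta)$ such that $s=\rho^2/2$ is a regular value of $f$. Then
$$Z\subset M_s=\{|\Psi-a|\le\rho\}\subset U .$$
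The tubular projection restricts to an equivariant retraction $M_s\to Z$, so $H_{\mathfrak h}(M_s)\to H_{\mathfrak h}(Z)$ is onto. By Step 1, $H_{\mathfrak h}(M)\to H_{\mathfrak h}(Z)$ is onto. By Lemma 3, this is Theorem 1. ∎

## 6. Nonabelian groups: proof of Theorem 2

Let $G$ be compact and connected, with maximal torus $T$, Weyl group $W$ and an invariant inner product on $\mathfrak g$. We keep the full moment map $\Psi\colon M\to\mathfrak g$ and its zero set $Z$, and we now put
$$K=T\times R,\qquad\mathfrak h=\mathfrak t\oplus\mathbb R\xi .$$

We need one more standard fact. For any $G^*$-module $A$, restriction gives a natural isomorphism $H_G(A)\cong H_T(A)^W$ [GS, §6.8]. This applies to $\Omega(M,\mathcal F)$ and $\Omega(Z,\mathcal F)$, since $G$ preserves $\xi$. By averaging over $W$, it therefore suffices to show that $H_T(M,\mathcal F)\to H_T(Z,\mathcal F)$ is onto. Section 5, with the lemmas of Section 3 applied to $T$, gives this once we prove the following.

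**Claim.** *For almost every $a\in\mathfrak t$, the $K$-invariant function $f=\frac12|\Psi-a|^2$ satisfies the conclusions of Proposition 5.*

*Proof.* Let $\Psi_T$ be the $\mathfrak t$-component of $\Psi$, and let $P_F\subset\mathfrak t$ be the affine hull of $\Psi_T(F)$. Almost every $a\in\mathfrak t$ has centralizer $\mathfrak t$ and satisfies $(*)$ for $\Psi_T$. Fix such an $a$. Equivariance of $\Psi$ gives
$$d\Psi(Y_M)=[Y,\Psi]\quad(Y\in\mathfrak g),\qquad d\Psi(\xi)=0.\tag{4}$$

*Critical points.* At a critical point $x$, define $p$, $\beta$ and $X$ by the same formulas as before. Identity (2) still holds, so the critical points in $\Psi^{-1}(p)$ are again the zeros of $X_M$ there. By (4), $[\beta,\Psi]=0$ at every zero of $X_M$. At $x$ this says that $[a,p]=0$. Hence $p,\beta\in\mathfrak t$ and $X\in\mathfrak h$. Define $F$, $\Sigma$ and $L$ as before. On $F$ we have $\langle\Psi_T-p,\beta\rangle=0$, so $p=\operatorname{pr}_F(a)$.

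Write the centralizer of $\beta$ as an orthogonal sum $\mathfrak t\oplus\mathfrak m$. Then $\Psi(F)\subset P_F+\mathfrak m$. For $Y\in\mathfrak m$, the field $Y_M$ commutes with $X_M$ and so is tangent to $F$. Along $\Sigma$ it satisfies $d\Psi(Y_M)=[Y,p]=[Y,a]$, and these vectors fill out $\mathfrak m$. Together with $(*)$, this shows that $p$ is a regular value of $\Psi|_F\colon F\to P_F+\mathfrak m$. So $\Sigma$ is again a compact manifold of critical points, with $T_x\Sigma=\ker L\cap\ker d\Psi_x$.

*The Hessian.* Formula (3) still holds. So $Q\ge0$ on $\ker L$, and $T_x\Sigma$ lies in the null space of $Q$. Conversely, let $v$ be in the null space and put $Y=d\Psi_xv$. By (3) and Cartan's formula,
$$0=Q(v,\cdot)=-d\alpha(Lv+Y_M(x),\cdot),\qquad\text{so}\qquad Lv+Y_M(x)\in\mathbb R\,\xi_x .$$
Apply $d\Psi_x$, using (4) and the equivariance relation $d\Psi_x\circ L=\operatorname{ad}_\beta\circ\,d\Psi_x$. This gives
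$$0=[\beta,Y]+[Y,p]=[Y,a].$$
So $Y\in\mathfrak t$, and both $Y_M(x)$ and $\xi_x$ lie in $\ker L$. Hence $Lv\in\ker L\cap\operatorname{im}L=0$. Then $|Y|^2=Q(v,v)=0$, so $v\in T_x\Sigma$.

The concluding part of the proof of Proposition 5 now applies unchanged. This proves the Claim, and with it Theorem 2. ∎
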